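# On the stability of the nuclear norm minimizer in blind deconvolution and matrix completion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krahmer and Stöger showed that in blind deconvolution and matrix completion, adversarial noise can create feasible matrices that are far from the ground truth and have no larger nuclear norm. They asked whether the minimizer itself can be that far away. For blind deconvolution we show that it can, and we determine its worst-case error at every noise level. For completion of an incoherent $n\times n$ matrix of rank $r$ from $m$ entries, the answer changes at $m\approx r^2n$. Above this threshold, noise is amplified by at most $C(m/n)^{1/4}$, which is polylogarithmic when $m/n$ is. For bounded rank the exact order of the amplification is $\min\{m/n,n^2/m\}^{1/4}$. Below the threshold it can reach $n^{1/2-o(1)}$, although noiseless recovery is exact.

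## 1 Introduction

Many inverse problems ask for a low-rank matrix $X_0$ given $y=\mathcal A(X_0)+e$, where $\mathcal A$ is linear and nothing is known about the noise except $\|e\|\le\tau$. The benchmark estimator is a solution $\hat X$ of

$$\text{minimize }\|X\|_*\quad\text{subject to}\quad\|\mathcal A(X)-y\|\le\tau.\tag{1}$$

For Gaussian measurements the error is $O(\tau)$. For blind deconvolution and matrix completion, the classical bounds [1, 4] are larger by about the square root of the dimension.

Krahmer and Stöger [16] proved that this factor cannot be removed by any argument that uses only feasibility and $\|\hat X\|_*\le\|X_0\|_*$. Their counterexamples, however, do not solve (1), and they are obtained only below an unspecified noise level. This left three questions open [16, Section 6]. Is the minimizer unstable? What happens at intermediate noise levels? What can be guaranteed for matrix completion of higher rank?

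### 1.1 Organization of the paper and our contribution

Section 2 reviews the models and Section 3 states the results. Theorems 3.1 and 3.5 answer the first two questions for blind deconvolution. For matrix completion, Theorem 3.4 gives a stability bound for general rank and all noise levels. Theorem 3.2 shows that its dependence on $m$ and $n$ is sharp, and Theorem 3.3 shows that its quadratic sample requirement in $r$ is needed. Lower bounds are proved in Section 4 and upper bounds in Section 5. Section 6 lists what remains open.

## 2 Background and related work

### 2.1 Blind deconvolution

We use the model of [1, 16]. Let $B\in\mathbb C^{L\times K}$ be an isometry, $F$ the unitary Fourier matrix, and $b_\ell^*$ the rows of $\Phi=FB$. Let $\Gamma\in\mathbb C^{L\times N}$ have independent $\mathcal{CN}(0,1)$ entries and rows $c_\ell^*$. Then $X_0=h_0m_0^*\ne0$ and

$$\mathcal A(X)_\ell=b_\ell^*Xc_\ell,\qquad \mathcal A^*(z)=\Phi^*\operatorname{diag}(z)\Gamma .$$

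The coherence parameters are $\mu_{\max}^2=\frac LK\max_\ell\|b_\ell\|^2$ and $\mu_{h_0}^2=L\max_\ell|b_\ell^*h_0|^2/\|h_0\|^2$.

The best known error bounds are

$$\tau\sqrt{\max\{1,\mu_{\max}^2KN/L\}\log L}\qquad\text{and}\qquad\max\Big\{(\log L)^{1/4}\sqrt{\tau\|X_0\|_F},\ \tau\sqrt{\log L}\Big\},$$

due to Jung, Krahmer and Stöger [12] and to Kostin, Krahmer and Stöger [15], respectively. Both need at least of order $(K+N)\log^3L$ measurements and involve a further coherence parameter. Theorem 3.1 of [16] gives, for one particular $B$ and small $\tau$, a non-minimal feasible matrix at distance $\gtrsim\tau\sqrt{KN/L}$.

### 2.2 Matrix completion

Let $X_0=U\Sigma V^*\in\mathbb R^{n\times n}$ be fixed and of rank $r$, with all rows of $U$ and $V$ of squared norm at most $\mu^2r/n$. Each entry belongs to the sample $\Omega$ independently with probability $p$, and $\mathcal A(X)=p^{-1/2}(X_{ij})_{(i,j)\in\Omega}$. We write $A$ for the indicator matrix of $\Omega$ and put

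$$m=pn^2,\qquad d=pn=m/n,\qquad \nu=\mu^2r .$$

Noiseless recovery is exact for $d\gtrsim\nu\log n$, by recent work [11, 22] that sharpens [6, 8, 10]. Under adversarial noise, Candès and Plan [4] proved the bound $C\sqrt n\,\tau$. Theorem 3.5 of [16], stated for sampling with replacement, gives a non-minimal feasible matrix at distance $\gtrsim\tau\sqrt{rn^2/m}$.

Linear bounds without a polynomial dimension factor are known for random noise [7], for a different algorithm with noise fixed before sampling [13], and for the related problem of phase retrieval from coded diffraction patterns [3]. We know of no earlier such bound for (1) in matrix completion with adversarial noise.

### 2.3 Optimality conditions and concentration

Let $T=\{UG^*+HV^*\}$ be the tangent space at $X_0$. By [21], the subgradients of the nuclear norm at $X_0$ are the matrices $Y$ with $\mathcal P_TY=UV^*$ and $\|\mathcal P_{T^\perp}Y\|\le1$. Hence its directional derivative is

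$$f(Z)=\operatorname{Re}\langle UV^*,Z\rangle+\|\mathcal P_{T^\perp}Z\|_*\le\|X_0+Z\|_*-\|X_0\|_* .\tag{2}$$

We use standard scalar and Gaussian tail bounds [20] and the following inequalities. In each, $S$ is a sum of independent terms of norm at most $R$ and dimensions at most $D$.

- *Chernoff* [19]. For positive semidefinite terms and $\lambda=\lambda_{\min}(\mathbb ES)$, we have $S\succeq\frac\lambda2\mathrm{Id}$ with probability at least $1-De^{-\lambda/8R}$. Also $\|S\|\lesssim\|\mathbb ES\|+Rt$ with probability at least $1-De^{-t}$.
- *Bernstein* [19]. For centered terms, $\|S\|\lesssim\sigma\sqrt t+Rt$ with probability at least $1-2De^{-t}$, where $\sigma^2=\max\{\|\mathbb ESS^*\|,\|\mathbb ES^*S\|\}$.
- *Talagrand* [14]. For centered vectors, $\|S\|\lesssim\mathbb E\|S\|+\sigma_*\sqrt t+Rt$ with probability at least $1-e^{-t}$, where $\sigma_*^2=\sup_{\|x\|=1}\mathbb E\langle S,x\rangle^2$.

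In matrix completion with $d\ge C\nu\log n$, the following hold with probability $1-O(n^{-1})$. Every row and column has at most $2d$ samples, and

$$\|A-p\mathbf 1\mathbf 1^*\|\lesssim\sqrt d,\qquad\|\mathcal A(Z)\|^2\ge\tfrac12\|Z\|_F^2\quad\text{for all }Z\in T.\tag{3}$$

The first bound follows from [2, Corollary 3.12]. The second is Chernoff's inequality, because $\|\mathcal P_T(e_ie_j^*)\|_F^2\le2\nu/n$.

### 2.4 Notation

The norm $\|\cdot\|$ is Euclidean for vectors and spectral for matrices, $\|\cdot\|_\infty$ is the largest modulus of an entry, and $\circ$ is the entrywise product. We write $M_i$ for a row of $M$ and $M_I$ for the rows in a set $I$. Constants $c,C$, and those hidden in $\lesssim$, are absolute unless stated otherwise.

## 3 Our results

### 3.1 Instability of the minimizer

#### 3.1.1 Blind deconvolution

**Theorem 3.1.** *Let $\mu\ge1$ and $C\mu^2(K+\mu^2N)\log L\le L\le KN$. There is an isometry $B$ with $\mu_{\max}=1$, depending only on $K$ and $L$, with the following property. Fix $X_0=h_0m_0^*$ with $\mu_{h_0}\le\mu$. With probability $1-O(L^{-1})$, for every $\tau>0$ there is $e$ with $\|e\|\le\tau$ such that every minimizer of (1) satisfies*

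$$\|\hat X-X_0\|_F\ge c\min\Big\{\tau\sqrt{KN/L},\ \sqrt{\tau\|X_0\|_F},\ \|X_0\|_F\Big\}.$$

Compared with [16, Theorem 3.1], this concerns the minimizer and covers all noise levels. In exchange, it assumes enough measurements for exact recovery.

#### 3.1.2 Matrix completion

We say that (1) *amplifies noise by $\kappa$* if, for all sufficiently small $\tau>0$, there is $e$ with $\|e\|\le\tau$ such that every minimizer satisfies $\|\hat X-X_0\|_F\ge\kappa\tau$.

**Theorem 3.2.** *There are $c_\nu,C_\nu>0$, depending only on $\nu$, such that the following holds for every $X_0$. If $m\ge C_\nu n\log n$, then with probability $1-O(n^{-1})$ the program (1) amplifies noise by $c_\nu\min\{m/n,\,n^2/m\}^{1/4}$.*

**Theorem 3.3.** *Let $r$ be a power of two dividing $n$, and let $Cr\log^2n\le d\le\min\{r^2,n^{1/10}\}$. There is a matrix $X_0$ of rank $r$, with $\mu=1$ and condition number one, for which with probability $1-O(d^{-2})$ the program (1) amplifies noise by*

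$$c\,r^{-12}\,n^{\zeta-1/2}-1,\qquad\text{where }\ \zeta=\frac{\log(r/16)}{\log(2d)}.$$

To interpret this, let $r=n^{o(1)}$ grow faster than every power of $\log n$. For $m=r^an$ with $1<a<2$, the amplification is at least $n^{1/a-1/2-o(1)}$. For $m=Crn\log^2n$ it is $n^{1/2-o(1)}$, so the minimizer essentially attains the bound of Candès and Plan.

### 3.2 Stable recovery

**Theorem 3.4.** *Let $m\ge C\mu^2rn(\mu^2r+\log n)$. With probability $1-O(n^{-1})$, for all $\tau\ge0$ and all $e$ with $\|e\|\le\tau$, every minimizer of the matrix completion program satisfies*

$$\|\hat X-X_0\|_F\le C\min\Big\{(m/n)^{1/4},\ \mu r^{3/4}(n^2/m)^{1/4}\Big\}\,\tau .$$

The condition number plays no role. For bounded $\nu$, Theorems 3.2 and 3.4 match for all $m$ between $C_\nu n\log n$ and $n^2$. At $m\asymp n\log n$ the amplification has order $(\log n)^{1/4}$, whereas the matrices of [16] have error of order at least $\tau\sqrt{n/\log n}$. The amplification peaks at $n^{1/8}$ when $m=n^{3/2}$. By Theorem 3.3, the factor $r^2$ in the hypothesis cannot be replaced by a smaller power of $r$.

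**Theorem 3.5.** *Let $B$ be any isometry, fix $X_0=h_0m_0^*$ with $\mu_{h_0}\le\mu$, and assume*

$$C\mu^2(\mu_{\max}^2K+\mu^2N)\log L\le L\le KN.\tag{4}$$

*With probability $1-O(L^{-1})$, for all $\tau\ge0$ and all $e$ with $\|e\|\le\tau$, every minimizer satisfies*

$$\|\hat X-X_0\|_F\le C\min\Big\{\big(\mu_{\max}\sqrt{KN/L}+\log L\big)\tau,\ \sqrt{\tau\|X_0\|_F},\ \|X_0\|_F\Big\}.$$

For $L\le KN/\log^2L$, this matches Theorem 3.1 up to an absolute constant at every noise level.

## 4 Lower bounds for the error of the minimizer

### 4.1 Certificates with bounded coefficients

We need dual certificates with a prescribed tangent component. An approximate certificate can be made exact by a least squares correction [9]. We use a correction that is bounded entrywise instead. The lemma below, proved in Appendix A, rests on the contraction argument known from embeddings of subspaces of $L_1$ [18].

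**Lemma 4.1.** *Let $T$ be a finite-dimensional real inner product space, and let $\xi_\ell\in T$ be finitely many independent random vectors. Suppose $|Z|=\sum_\ell\mathbb E|\langle\xi_\ell,Z\rangle|$ is a norm, with dual norm $|\cdot|^\circ$. Let $\varepsilon_\ell$ be independent random signs, and suppose that $|\sum_\ell\varepsilon_\ell\xi_\ell|^\circ$ has $L_q$-norm at most $1/24$ for some $q\ge1$. Then, with probability at least $1-e^{-q}$, every $G\in T$ can be written as $\sum_\ell z_\ell\xi_\ell$ with $\|z\|_\infty\le2|G|^\circ$.*

### 4.2 Lower bound for blind deconvolution

By homogeneity we take $\|h_0\|=\|m_0\|=1$. Assume (4), which implies $K,N\ge C\log L$, and put

$$\gamma_\ell=m_0^*c_\ell,\qquad\delta=\mu\sqrt{(\mu_{\max}^2K+\mu^2N)\log L/L}.$$

By (4), $\delta$ is as small a constant as we wish. With probability $1-O(L^{-2})$ we have $\|\Gamma\|\le3\sqrt L$ and $\|\gamma\|_\infty\lesssim\sqrt{\log L}$.

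**Lemma 4.2.** *Fix $w\in\mathbb C^L$ with $\|w\|_\infty\le3\mu/\sqrt L$. With probability $1-O(L^{-2})$, we have $\|w\circ\gamma\|^2=\|w\|^2+O(\delta)$, and there is $z$ with*

$$\mathcal P_T\mathcal A^*(z)=\Phi^*w\,m_0^*,\qquad\|\mathcal P_{T^\perp}\mathcal A^*(z)\|\lesssim\delta,\qquad\|z-w\circ\gamma\|\lesssim\delta .$$

*Proof.* The first claim is the scalar Bernstein inequality. Next, apply Lemma 4.1 to $\xi_\ell=\mathcal P_T(b_\ell c_\ell^*)$, with the real part of the inner product. Here $|Z|=\pi^{-1/2}\sum_\ell\|Z^*b_\ell\|$. Since $\sum_\ell b_\ell b_\ell^*=\mathrm{Id}$, every matrix $M$ satisfies

$$|\mathcal P_TM|^\circ\lesssim\max_\ell\|(\mathcal P_TM)^*b_\ell\|\le\frac\mu{\sqrt L}\|h_0^*M(\mathrm{Id}-m_0m_0^*)\|+\max_\ell|b_\ell^*Mm_0|.\tag{5}$$

The matrix $\sum_\ell\varepsilon_\ell b_\ell c_\ell^*$ is standard Gaussian. For it, the right side of (5) has $L_{2\log L}$-norm $\lesssim\mu\sqrt{N/L}+\mu_{\max}\sqrt{K\log L/L}\lesssim\delta$. So the lemma applies.

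Now let $M=\mathcal A^*(w\circ\gamma)-\Phi^*wm_0^*$. Then $M=xm_0^*+M'$, where

$$x=\sum_\ell w_\ell(|\gamma_\ell|^2-1)b_\ell,\qquad M'=\Phi^*\operatorname{diag}(w\circ\gamma)\,\Gamma(\mathrm{Id}-m_0m_0^*).$$

The Gaussian matrix $\Gamma(\mathrm{Id}-m_0m_0^*)$ is independent of $\gamma$. Conditioning on $\gamma$ gives

$$\|M'\|\lesssim\|w\circ\gamma\|_\infty\sqrt{K+N}\lesssim\delta,\qquad\|h_0^*M'\|\lesssim\mu\sqrt{N\log L/L}.$$

As $\sum_k|b_\ell^*b_k|^2=\|b_\ell\|^2$, the scalar Bernstein inequality gives $\max_\ell|b_\ell^*x|\lesssim\|w\|_\infty\mu_{\max}\sqrt{K\log L/L}$. Thus $|\mathcal P_TM|^\circ\lesssim\delta/\sqrt L$ by (5).

Lemma 4.1 provides $z'$ with $\mathcal P_T\mathcal A^*(z')=\mathcal P_TM$ and $\|z'\|_\infty\lesssim\delta/\sqrt L$. Since $\|z'\|\lesssim\delta$ and $\|\mathcal A^*(z')\|\le\|z'\|_\infty\|\Gamma\|\lesssim\delta$, the vector $z=w\circ\gamma-z'$ has the required properties. ∎

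*Proof of Theorem 3.1.* We give $\Phi$ columns that consist of a spike and a faint flat tail. The noise will imitate the tail, and the minimizer will add the whole column, because the spike is cheap to cancel.

**The isometry.** Let $s=\lceil\log_2K\rceil$. Choose disjoint sets $S_1,\dots,S_s\subset[L]$ of size $\lceil L/K\rceil$. Their complement $R$ has at least $L/2\ge K$ elements. Using Fourier bases, choose orthonormal vectors $\psi_k,\psi_k'$ supported on $S_k$ and $\chi_1,\dots,\chi_K$ supported on $R$, each of constant modulus on its support.

Put $\epsilon_k=2^{-k}$ and $\omega_k^2=\frac KL\lceil L/K\rceil-1+\epsilon_k^2\in[0,1]$. For $k\le s$ and $j>2s$, define

$$\Phi e_k=\sqrt{1-\epsilon_k^2}\,\psi_k+\epsilon_k\chi_k,\qquad\Phi e_{s+k}=\omega_k\psi_k'+\sqrt{1-\omega_k^2}\,\chi_{s+k},\qquad\Phi e_j=\chi_j .$$

These columns are orthonormal. The rows in each $S_k$ have squared norm $K/L$. The rows in $R$ have equal norms, so theirs is also $K/L$. Hence $B=F^*\Phi$ has $\mu_{\max}=1$.

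Note that $\Phi^*\chi_k=\epsilon_ke_k$. Moreover,

$$|e_k^*h_0|\le2|\psi_k^*\Phi h_0|\lesssim\mu/\sqrt K\le\sqrt{L/(KN)} .$$

Let $v_k$ be the projection of $m_0$ onto the span of $\{c_\ell:\ell\in S_k\}$. This is a uniformly random subspace, and $|S_k|\ge C\log L$. So with probability $1-O(L^{-1})$ we have $\|v_k\|\lesssim\sqrt{L/(KN)}$ for all $k$, and Lemma 4.2 holds for $w=\Phi h_0$ and for all $w=\Phi h_0+\chi_k$. We work on this event.

**The noise.** Let $C_*$ be a large constant and $\epsilon_*=C_*\max\{\sqrt{L/(KN)},\sqrt\tau\}$.

If $\epsilon_*>1/2$, it suffices to show an error of at least $\min\{1,\tau/2\}$. Take $e=0$. Then $(1-\min\{1,\tau/2\})X_0$ is feasible, and the claim follows from $\|\hat X\|_F\le\|\hat X\|_*$.

Otherwise, since $\epsilon_*\ge K^{-1/2}$, there is $k\le s$ with $\epsilon_*\le\epsilon_k\le2\epsilon_*$. Let $z$ belong to $w=\Phi h_0+\chi_k$, so that $\|z\|=\sqrt2+O(\delta+1/C_*)$. Set $\tau'=\tau/\|z\|$ and $e=\tau'z$.

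The matrix $Y=\mathcal A^*(z)-\epsilon_ke_km_0^*$ is a subgradient at $X_0$. For any feasible $X=X_0+Z$, the inequality $\|\mathcal A(Z)-e\|\le\|e\|$ forces $\operatorname{Re}\langle z,\mathcal A(Z)\rangle\ge0$. Therefore

$$\|X\|_*\ge1+\operatorname{Re}\langle Y,Z\rangle\ge1-\epsilon_k\|Z\|_F.\tag{6}$$

**A competitor.** With $t=\tau'/\epsilon_k$, let $\tilde X=(1-\tau/5)X_0+te_k(m_0-v_k)^*$. The measurements of the second term vanish outside $R$. On $R$ they equal $\tau'\chi_k\circ\gamma$, up to an error of norm at most $\tau'\|\chi_k\|_\infty\|\Gamma\|\|v_k\|\lesssim\tau/C_*$. Hence

$$\|\mathcal A(\tilde X)-y\|\le(\tau/5+\tau')\|\Phi h_0\circ\gamma\|+O(\delta+1/C_*)\tau\le\tau ,$$

because $1/5+1/\sqrt2<1$. Using $\sqrt x\le(1+x)/2$, we also get

$$\|\tilde X\|_*\le\|(1-\tfrac\tau5)h_0+te_k\|+t\|v_k\|\le1-\frac\tau5+\frac{\tau^2}{50}+\frac{t^2}2+t\big(|e_k^*h_0|+\|v_k\|\big).$$

The last three terms are $O(\tau/C_*)$. So every minimizer has $\|\hat X\|_*\le1-\tau/10$, and (6) gives $\|\hat X-X_0\|_F\ge\tau/(20\epsilon_*)$. ∎

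### 4.3 Extending local certificates in matrix completion

The next lemma uses the golfing scheme [10] with the norms of Chen [6]. It is proved in Appendix B.

**Lemma 4.3.** *Let $P,Q\subset[n]$ and $\lambda\ge1$. Let $T'\subset\mathbb R^{P\times Q}$ be the tangent space belonging to subspaces of $\mathbb R^P$ and $\mathbb R^Q$ whose orthogonal projections have diagonal entries at most $\lambda/n$. Fix $G\in T'$ with $\|G\|_\infty\le\lambda/n$ and with all rows and columns of norm at most $\sqrt{\lambda/n}$. Let $d\ge C\lambda\log(2\lambda)\log n$. With probability $1-O(n^{-1})$, no nonzero element of $T'$ vanishes on $\Omega$, and there is $Y$ supported on $\Omega\cap(P\times Q)$ with*

$$\mathcal P_{T'}Y=G,\qquad\|Y-G\|\le1/4,\qquad\|Y\|_F\lesssim\lambda^2/\sqrt p .$$

Let $u_i,v_j$ be the rows of $\mathsf U=\sqrt nU$ and $\mathsf V=\sqrt nV$. For $\eta,\eta'\in\mathbb R^n$, let $\mathbf u_i,\mathbf v_j$ be the rows of $\mathbf U=[\mathsf U,\eta]$ and $\mathbf V=[\mathsf V,\eta']$. We look for $Y$ supported on $\Omega$ that solves

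$$\sum_jY_{ij}\mathbf v_j=\mathbf u_i\quad(\text{row }i),\qquad\sum_iY_{ij}\mathbf u_i=\mathbf v_j\quad(\text{column }j).\tag{7}$$

It will suffice to do this on a few rows and columns. Let $c_0$ be a small absolute constant.

**Definition 4.4.** A *local configuration* consists of a set $I$ of rows, sets $J_0\subset J$ of columns, values $\eta_I,\eta'_J$, and a matrix $Y'$ supported on $\Omega\cap(I\times J)$. It must be found by revealing only the rows $I$ and the columns $J\setminus J_0$ of $A$, so that the other entries remain independent. It is *admissible* if, for some $N_0\in[1/p,\,c_0n/\nu]$:

1. $|I|\le2/p$, $\ |I|+|J|\le N_0$, and $\|\eta_I\|^2+\|\eta'_J\|^2\le c_0n$;
2. $\|Y'\|\le1/4$, and $Y'$ solves (7) for the rows $I$ and the columns $J\setminus J_0$;
3. for $j\in J_0$, both $\mathbf v_j$ and $\sum_iY'_{ij}\mathbf u_i$ have norm at most $b:=\sqrt{c_0n/N_0}$.

**Proposition 4.5.** *Let $d\ge C\nu\log(2\nu)\log n$. Outside an event of probability $O(n^{-1})$, if the local configuration is admissible, then $\eta_I,\eta'_J$ extend to vectors of norm $\sqrt n$ whose new entries have modulus at most $3\sqrt\nu$ and which have the following property. For all $Z_0\in\eta\eta'^*+T$ and $a>0$ with $\|\mathcal A(Z_0)\|\le a$, the program (1) amplifies noise by $c\nu^{-8}\|Z_0\|_F/a-1$.*

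*Proof.* Let $P$ and $Q$ be the complements of $I$ and $J$.

**Step 1: the vectors.** A random choice shows that there is $\sigma\in\{\pm1\}^P$ with $\|\mathsf U_P^*\sigma\|^2\le nr$. For $\lambda\in[\frac12,2]$ put

$$\eta_P=\lambda\sigma-\mathsf U_Px,\qquad x=(\mathsf U_P^*\mathsf U_P)^{-1}(\lambda\mathsf U_P^*\sigma+\mathsf U_I^*\eta_I).$$

Then $\mathsf U^*\eta=0$. Since $\|\mathsf U_I\|_F^2\le c_0n$ and $r\le c_0n$, we have $\|x\|\lesssim\sqrt{c_0}$. So $\|\eta_P\|_\infty\le3\sqrt\nu$, and by continuity some $\lambda$ gives $\|\eta\|^2=n$. Define $\eta'_Q$ in the same way. Now

$$\mathbf U^*\mathbf U=\mathbf V^*\mathbf V=n\,\mathrm{Id},\qquad\mathbf U_P^*\mathbf U_P\succeq\tfrac n2\mathrm{Id},\qquad\mathbf V_Q^*\mathbf V_Q\succeq\tfrac n2\mathrm{Id}.$$

**Step 2: the columns $J_0$.** Let $D=pN_0\ge1$, so that $Db^2=c_0d$. For $j\in J_0$, let $\mathcal G_j$ consist of the $k\in P$ such that $A_{kj}=1$ and row $k$ has at most $2D$ other samples in $J_0$. Rows enter $\mathcal G_j$ independently, each with probability at least $p/2$ by Markov's inequality. Chernoff's inequality gives $M_j=\sum_{k\in\mathcal G_j}\mathbf u_k\mathbf u_k^*\succeq\frac d8\mathrm{Id}$. For $k\in\mathcal G_j$ put

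$$Y''_{kj}=\mathbf u_k^*M_j^{-1}\Big(\mathbf v_j-\sum_iY'_{ij}\mathbf u_i\Big),$$

and let $Y''$ be zero elsewhere. Then $Y'+Y''$ solves (7) for all columns in $J$.

Each column of $Y''$ has squared norm $\lesssim b^2/d$, each entry is $\lesssim\sqrt\nu\,b/d$, and each row has at most $3D$ nonzero entries. It follows that

$$\|Y''\|^2\lesssim c_0,\qquad\|Y''\|_F^2\lesssim1/p,\qquad\Big\|\sum_jY''_{kj}\mathbf v_j\Big\|\lesssim\sqrt\nu\quad(k\in P).$$

**Step 3: the remaining block.** Let $\mathbf F=\mathbf U_P-(Y''\mathbf V)_P$. Evaluating $\mathbf U^*(Y'+Y'')\mathbf V$ by columns gives $\mathbf V_J^*\mathbf V_J$. Evaluating it by rows gives $n\,\mathrm{Id}-\mathbf U_P^*\mathbf F$. Hence $\mathbf U_P^*\mathbf F=\mathbf V_Q^*\mathbf V_Q$, and the matrix $G=\mathbf F(\mathbf V_Q^*\mathbf V_Q)^{-1}\mathbf V_Q^*$ satisfies

$$G\mathbf V_Q=\mathbf F,\qquad G^*\mathbf U_P=\mathbf V_Q .$$

The rows of $\mathbf F$ have norm $\lesssim\sqrt\nu$, and $\|\mathbf F\|\le2\sqrt n$. Moreover $G$ is independent of the samples in $P\times Q$. So Lemma 4.3 applies to $G$, with $\lambda=C\nu$ and the tangent space $T'$ of the ranges of $\mathbf U_P$ and $\mathbf V_Q$. Call the resulting matrix $Y'''$.

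Then $Y=Y'+Y''+Y'''$ solves (7) everywhere. It is within $3/4$ of $G$ in spectral norm, and $G$ has rank at most $r+1$. So $Y$ has at most $r+1$ singular values above $3/4$, which gives

$$Y=UV^*+\eta\eta'^*/n+Y_\perp,\qquad\mathbf U^*Y_\perp=0,\quad Y_\perp\mathbf V=0,\quad\|Y_\perp\|\le3/4 .$$

Also $Y=\mathcal A^*(z)$ with $\|z\|=\sqrt p\,\|Y\|_F\le\Lambda:=C\nu^2$.

Finally, $\mathcal A$ is injective on $T+\mathbb R\eta\eta'^*$. Indeed, if an element of this space vanishes on $\Omega$, then its $P\times Q$ block lies in $T'$ and is zero. As $\mathbf U_P$ and $\mathbf V_Q$ have full column rank, the coefficient of $\eta\eta'^*$ is zero, and (3) applies.

**Step 4: the noise.** The bound on the number of samples per row gives $\|\mathcal A(UV^*)\|\le\sqrt2\,\nu\le\Lambda$. Put

$$Z_1=\frac1{5\Lambda^4}\Big(\frac{Z_0}a-2\Lambda UV^*\Big),\qquad\bar e=\mathcal A(Z_1)+\frac z{\|z\|}.$$

Then $\|\mathcal A(Z_1)\|\le3/(5\Lambda^2)$ and $\langle z,\mathcal A(Z_1)\rangle=\langle Y,Z_1\rangle\le-1/(5\Lambda^3)$. Expanding the square shows $\|\bar e\|\le1$.

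Every $Z$ in $\mathcal C=\{Z:\|\mathcal A(Z)-\bar e\|\le1\}$ satisfies

$$f(Z)\ge\langle Y,Z\rangle\ge\langle z,\bar e\rangle-\|z\|=\langle Y,Z_1\rangle=f(Z_1).$$

Equality in the first step forces $Z\in T+\mathbb R\eta\eta'^*$. Equality in the second forces $\mathcal A(Z)=\mathcal A(Z_1)$. So $Z_1$ is the unique minimizer of $f$ on $\mathcal C$.

Let $\hat X$ solve (1) for $e=\tau\bar e$, and let $Z_\tau=(\hat X-X_0)/\tau\in\mathcal C$. Since $X_0+\tau Z_1$ is feasible, (2) gives

$$f(Z_\tau)\le\frac{\|X_0+\tau Z_1\|_*-\|X_0\|_*}\tau\longrightarrow f(Z_1)\qquad(\tau\to0).$$

In finite dimensions, minimizing sequences of a continuous convex function on a closed convex set converge to its minimizer when that is unique. Hence $Z_\tau\to Z_1$ for any choice of minimizers. It remains to note that $\|Z_1\|_F\ge\|Z_0\|_F/(5\Lambda^4a)-1/2$. ∎

### 4.4 Proof of Theorems 3.2 and 3.3

*Proof of Theorem 3.2.* In this proof, constants may depend on $\nu$. Let $\epsilon=\min\{d,1/p\}^{-1/4}$. Choose a small constant $\theta$ and then a much smaller constant $\epsilon_0$.

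If $\epsilon>\epsilon_0$, then $p\ge\epsilon_0^4$, because $d$ is large. For $e=0$ and $\tau<\|\mathcal A(X_0)\|$, the constraint in (1) is active at every minimizer. So the error is at least $\sqrt p\,\tau$, which suffices. From now on let $\epsilon\le\epsilon_0$.

Let $I$ be the first $t=\lceil1/(pd)\rceil$ rows, and let $J=J_0$ be the columns in which they are sampled. Then $n\epsilon^4\le td\le2n\epsilon^4$ and $|J|\le2td$. Take $N_0=3td$.

Let $\phi$ be the first column of $\mathsf V$. A random choice gives signs $g$ with $\|\mathsf V^*(\phi\circ g)\|^2\le\nu n$. The vectors $w_j=(v_j,\phi_jg_j)$ then satisfy $\sum_jw_jw_j^*\succeq\frac n2\mathrm{Id}$. Put

$$\beta=\theta\epsilon^{-2},\qquad h=\theta\beta\epsilon\sqrt d,\qquad\eta_i=h\ \ (i\in I),\qquad\eta'_j=\beta\phi_j(1+\epsilon g_j)\ \ (j\in J).$$

Call a column *private* to $i\in I$ if row $i$ is its only sample within $I$. This happens independently across columns, with probability at least $p/2$. By Chernoff's inequality, the sum of $w_jw_j^*$ over the private columns of $i$ is at least $\frac d8\mathrm{Id}$. Let row $i$ of $Y'$ be the least norm solution, supported on these columns, of

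$$\sum_jY'_{ij}w_j=\big(u_i,\ \theta\sqrt d-u_{i,1}/\epsilon\big).$$

This is exactly (7) for row $i$.

Since $1/\epsilon\le d^{1/4}$, the right side has norm $\lesssim\theta\sqrt d$. So the rows of $Y'$ have disjoint supports, norms $\lesssim\theta$, and entries $\lesssim\theta/\sqrt d$. Both vectors in condition 3 of Definition 4.4 therefore have norm $\lesssim\beta=\theta\epsilon^{-2}$, whereas $b\gtrsim\epsilon^{-2}$. Also $\|\eta_I\|^2+\|\eta'_J\|^2\lesssim\theta^2n$. Thus the configuration is admissible.

Apply Proposition 4.5 to $Z_0=\eta\eta'^*-h\beta\mathbf 1_I\phi^*$. Its at most $2td$ sampled entries in the rows $I$ equal $h\beta\epsilon\phi_jg_j$, so their squares sum to $\lesssim td\cdot d\epsilon^{-4}\lesssim nd$. The other rows contribute at most $9\nu\cdot2d\|\eta'\|^2\lesssim nd$. Hence $\|\mathcal A(Z_0)\|\lesssim n$, while

$$\|Z_0\|_F\ge h\beta\sqrt{tn}-n\ge(\theta^3/\epsilon-1)\,n .$$

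The amplification is therefore $\gtrsim1/\epsilon$. ∎

*Proof of Theorem 3.3.* We let $\eta$ grow by a factor of order $\sqrt r$ per level along a tree, while the measurements on the tree cancel exactly.

**The matrix.** Let $H$ be a symmetric $r\times r$ Hadamard matrix. Give each row and column $x$ a colour $\bar x\in[r]$, using each colour $n/r$ times on either side. Put $u_i=\sqrt r\,e_{\bar i}$, $v_j=He_{\bar j}$ and $X_0=UV^*$. Then $\nu=r$, and the hypotheses make $r$ large.

View $\Omega$ as a bipartite graph, and write $\eta_x$ for the entries of both $\eta$ and $\eta'$. At a vertex $x$, the first $r$ coordinates of (7) are equivalent to

$$\sum_{y:\,\bar y=a}Y_{xy}=H_{\bar xa}/\sqrt r\qquad\text{for every colour }a.\tag{8}$$

**The tree.** Let $k\ge3$ be the largest odd integer with $(2d)^k\le n/d$. Run a breadth-first search from row 1, with levels $\mathcal L_0,\dots,\mathcal L_k$, exploring only the vertices of levels below $k$. The children of $x$ are its previously undiscovered neighbours. Let $I$ and $J$ be the discovered rows and columns, $J_0=\mathcal L_k$, and $N_0=2/p$.

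The degree bound gives $|\mathcal L_l|\le(2d)^l$, so at most $N_0\le n/(2r)$ vertices are discovered. Consequently, with probability $1-O(n^{-1})$, every explored vertex has at least $d/(4r)$ children of each colour.

**The configuration.** Let $\rho_l=(\sqrt r/4)^{k-l}$, and give the root the value $\eta_1=\rho_0$. We define $Y'$ on the tree edges, and $\eta$ on the vertices, from the root outwards.

At an explored vertex $x$ with parent $x^-$, give equal weights to the children of each colour so that (8) holds. The weight of the parent edge is already fixed at this point. By induction, all weights have modulus at most $\frac{4r}d\cdot\frac2{\sqrt r}=8\sqrt r/d$.

Put $t_x(a)=\lambda_xH_{\bar xa}$, except that $t_x$ is zero on the colour of $x^-$. Give each child $y$ the value $\eta_y=t_x(\bar y)$. The last coordinate of (7) now reads

$$\lambda_x(r-1)/\sqrt r+Y'_{xx^-}\,\eta_{x^-}=\eta_x ,$$

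and this defines $\lambda_x$. At the root it reads $\lambda_1\sqrt r=\rho_0$. By induction $|\eta_x|\le\rho_l$ on $\mathcal L_l$, because

$$|\lambda_x|\le\frac2{\sqrt r}\Big(\rho_l+\frac{8\sqrt r}d\rho_{l-1}\Big)\le\rho_{l+1}.$$

We check admissibility. First, $\sum_x\eta_x^2\le\sum_l(2d)^l\rho_l^2\le2n/d$. Second, the tree is a union of two star forests, so $\|Y'\|\le16\sqrt{2r/d}\le1/4$. Third, the vectors in condition 3 have norm $\lesssim\sqrt r$, whereas $b^2=c_0d/2$.

**The direction.** Extend $\eta,\eta'$ by Proposition 4.5, set $t_x=0$ for unexplored $x$, and let

$$(Z_0)_{ij}=\eta_i\eta'_j-\eta_it_i(\bar j)-\eta'_jt_j(\bar i).$$

Vectors that are constant on colours lie in the ranges of $U$ and $V$, so $Z_0\in\eta\eta'^*+T$. There are three kinds of sampled entries.

- On tree edges, $Z_0$ vanishes by construction.
- Any other edge with an explored endpoint joins $\mathcal L_l$ to $\mathcal L_{l+1}$ for some $l<k$, and there $|(Z_0)_{ij}|\le3\rho_l\rho_{l+1}$. Such an edge appears when an explored vertex meets an already discovered vertex of the next level. If we stop the search when the degree bound fails, their expected number is at most $p(2d)^{2l+1}$. The expected sum of squares is thus at most $9p(2n/d)^2=36n/d$. By Markov's inequality, the sum is at most $nd$ with probability $1-O(d^{-2})$.
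- The remaining edges lie in rows outside $I$ and carry the values $\eta_i\eta'_j$. They contribute at most $18rdn$.

Hence $\|\mathcal A(Z_0)\|\lesssim\sqrt r\,n$. On the other hand, the first row of $Z_0$ has entries $\rho_0(\eta'_j\pm\rho_0/\sqrt r)$ for $j\notin J$. Since $\rho_0\ge3\sqrt r$, this gives $\|Z_0\|_F\gtrsim\rho_0^2\sqrt{n/r}$.

By maximality of $k$ we have $(2d)^{k+3}>n$, so $\rho_0^2=(r/16)^k\ge r^{-3}n^\zeta$. Proposition 4.5 now gives the claim. ∎

## 5 Stability of the minimizer

### 5.1 Outline of the proof and main ideas

Let $Z=\hat X-X_0$ and $W=\mathcal P_{T^\perp}Z$. Certificate arguments bound $\|W\|_*$, and then lose the dimension factor in the step $\|\mathcal A(W)\|\le\|\mathcal A\|\|W\|_F$. For blind deconvolution, Theorem 3.1 shows that this loss is real.

In matrix completion, the loss occurs only if $W$ is concentrated on few rows or columns. The minimizer has its own certificate, supported on $\Omega$, and this limits such concentration. That is the information which a general element of the descent cone lacks.

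### 5.2 Proof of Theorem 3.4

Let $\hat X=\hat U\hat\Sigma\hat V^*$ be a singular value decomposition. Put $\hat F=\hat U\hat\Sigma^{1/2}$ and $\hat G=\hat V\hat\Sigma^{1/2}$, and let

$$F_\perp=(\mathrm{Id}-UU^*)\hat F,\qquad G_\perp=(\mathrm{Id}-VV^*)\hat G .$$

Then $W=F_\perp G_\perp^*$. Let $\alpha,\alpha'\in\mathbb R^n$ list the squared row norms of $F_\perp$ and $G_\perp$.

**Lemma 5.1.** *For every $\Omega$ and every minimizer, $\max\{\|\alpha\|,\|\alpha'\|\}\le2\sqrt p\,\tau+2\sqrt{\nu/n}\,\|Z\|_F$.*

*Proof.* The matrix $\hat X$ minimizes the nuclear norm on $\hat X+\ker\mathcal A$. So some subgradient $Y$ at $\hat X$ is supported on $\Omega$. It satisfies $\|Y\|\le1$ and $\hat XY^*=\hat F\hat F^*$.

Let $\Pi=\mathrm{Id}-UU^*$ and $M=ZY^*$. Since $\Pi X_0=0$,

$$F_\perp F_\perp^*=\Pi M\Pi=M-UU^*M-\Pi MUU^* .$$

The diagonal of the left side is $\alpha$. The rows of $Y$ have norm at most one and are supported on $\Omega$, so $|M_{ii}|\le\|(A\circ Z)_i\|$. Thus the diagonal of $M$ has norm at most $\sqrt p\,\|\mathcal A(Z)\|\le2\sqrt p\,\tau$.

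The other two diagonals have entries bounded by $\sqrt{\nu/n}\,\|Me_i\|$ and $\sqrt{\nu/n}\,\|e_i^*\Pi M\|$. As $\|M\|_F\le\|Z\|_F$, the bound on $\alpha$ follows. Transposing gives the bound on $\alpha'$. ∎

Put $E=A-p\mathbf 1\mathbf 1^*$, so that $\mathcal A^*\mathcal A(X)=X+p^{-1}E\circ X$. By (3), $p^{-1}\|E\|\lesssim n/\sqrt d$. We use an inequality familiar from nonconvex matrix completion [5]:

$$|\langle E,(FG^*)\circ(F'G'^*)\rangle|\le\|E\|\Big(\sum_i\|F_i\|^2\|F_i'\|^2\Big)^{1/2}\Big(\sum_j\|G_j\|^2\|G_j'\|^2\Big)^{1/2}.\tag{9}$$

It holds because the entrywise product factors through the matrices with rows $F_i\otimes F_i'$ and $G_j\otimes G_j'$.

**An approximate certificate.** Let $\Delta=p^{-1}E\circ UV^*$. We claim that, with probability $1-O(n^{-1})$,

$$\|\Delta\|\le1/2,\qquad\|\mathcal A(UV^*)\|^2\le2r,\qquad\|\mathcal P_T\Delta\|_F\lesssim\sqrt{r\nu/d}.\tag{10}$$

Indeed, (9) gives $\|\Delta\|\lesssim\nu/\sqrt d$, and $\|\mathcal A(UV^*)\|^2=r+\langle\Delta,UV^*\rangle$.

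For the third bound, $\mathcal P_T\Delta$ is a sum of independent centered terms with

$$\mathbb E\|\mathcal P_T\Delta\|_F^2\le\frac{2r\nu}d,\qquad\sigma_*^2\le\frac{\nu^2}{nd},\qquad R\lesssim\frac{\nu^{3/2}}{d\sqrt n}.$$

Apply Talagrand's inequality with $t=\log n$, using $\nu\log n\le d\le n$.

The rest of the argument is deterministic. Let $s=\frac12(\|\alpha\|_1+\|\alpha'\|_1)$, so that $\|W\|_*\le s$. We have

$$\|X_0\|_*\ge\|\hat X\|_*=\tfrac12\big(\|U^*\hat F\|_F^2+\|V^*\hat G\|_F^2\big)+s\ge\langle UV^*,\hat X\rangle+s .$$

Therefore

$$s\le-\langle UV^*,Z\rangle=-\langle\mathcal A(UV^*),\mathcal A(Z)\rangle+\langle\Delta,W\rangle+\langle\mathcal P_T\Delta,Z\rangle .$$

By (10) the middle term is at most $s/2$, and we obtain

$$s\lesssim\sqrt r\,\tau+\sqrt{r\nu/d}\,\|Z\|_F.\tag{11}$$

**The first bound.** By (9) and Lemma 5.1,

$$\|\mathcal A(W)\|^2=\|W\|_F^2+p^{-1}\langle E,W\circ W\rangle\lesssim s^2+\frac n{\sqrt d}\|\alpha\|\|\alpha'\|\lesssim s^2+\sqrt d\,\tau^2+\frac\nu{\sqrt d}\|Z\|_F^2 .$$

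Let $Z_T=\mathcal P_TZ$. By (3), $\|Z_T\|_F\le\sqrt2\,(2\tau+\|\mathcal A(W)\|)$. Together with (11), this gives

$$\|Z\|_F\le\|Z_T\|_F+s\lesssim(\sqrt r+d^{1/4})\tau+\Big(\sqrt{r\nu/d}+\sqrt\nu\,d^{-1/4}\Big)\|Z\|_F .$$

Since $d\ge C\nu^2$ and $r\le\nu$, the last term can be absorbed. Hence $\|Z\|_F\lesssim d^{1/4}\tau$.

**The second bound.** Inserting the first bound into Lemma 5.1 and (11) yields

$$\|\alpha\|_\infty+\|\alpha'\|_\infty\lesssim\sqrt p\,\tau,\qquad s\lesssim\sqrt r\,\tau .$$

Write $Z_T=UG^*+HV^*$ with $\|G\|_F,\|H\|_F\le\|Z_T\|_F$. By (9),

$$|\langle E,(HV^*)\circ W\rangle|\le\|E\|\,\|H\|_F\sqrt{\|\alpha\|_\infty\,\|\alpha'\|_1\,\nu/n}\,,$$

and the symmetric estimate holds for $UG^*$. Since $Z_T\perp W$,

$$\tfrac12\|Z_T\|_F^2\le\langle\mathcal A(Z_T),\mathcal A(Z)\rangle-p^{-1}\langle E,Z_T\circ W\rangle\le2\tau\|\mathcal A(Z_T)\|+C\sqrt\nu\,r^{1/4}p^{-1/4}\tau\|Z_T\|_F .$$

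The middle expression equals $\|\mathcal A(Z_T)\|^2$. Using $\|Z_T\|_F\le\sqrt2\|\mathcal A(Z_T)\|$ on the right and dividing by $\|\mathcal A(Z_T)\|$, we get $\|Z_T\|_F\lesssim\mu r^{3/4}p^{-1/4}\tau$. Adding $\|W\|_F\lesssim\sqrt r\,\tau$ completes the proof. ∎

**Remark 5.2.** For sampling with replacement, as in [16], let $A$ count multiplicities. Bernstein's inequality then gives $\|E\|\lesssim\sqrt{d\log n}$ and $\|\mathcal P_T(\mathcal A^*\mathcal A-\mathrm{Id})\mathcal P_T\|\lesssim\sqrt{\nu\log n/d}$. With these in place of (3) and the last bound in (10), the first part of the proof gives $\|Z\|_F\lesssim(d\log n)^{1/4}\tau$ for $d\ge C\nu^2\log n$.

### 5.3 Proof of Theorem 3.5

This proof follows the strategy of [12, 15], with the certificate of Lemma 4.2. Normalize $\|h_0\|=\|m_0\|=1$. Clearly $\|Z\|_F\le2$.

Take $z$ for $w=\Phi h_0$, so that $\|z\|\le2$ and $\|\mathcal P_{T^\perp}\mathcal A^*(z)\|\le1/2$. Let $a=-\operatorname{Re}\langle X_0,Z\rangle$. By (2), $\|W\|_*\le a$, and hence

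$$a=-\operatorname{Re}\langle z,\mathcal A(Z)\rangle+\operatorname{Re}\langle\mathcal A^*(z),W\rangle\le4\tau+a/2 .$$

So $a\le8\tau$. As in [16], $\|\hat X\|_F\le\|\hat X\|_*\le1$ now gives $\|Z\|_F^2\le2a\le16\tau$.

The linear bound needs two applications of Chernoff's inequality. First, keep $\xi_\ell=\mathcal P_T(b_\ell c_\ell^*)$ only when $|\gamma_\ell|^2\le16$ and $\|c_\ell\|^2\le16N$. This condition fails with probability at most $1/8$. By Cauchy–Schwarz, the truncation retains at least half of $\mathbb E|b_\ell^*Xc_\ell|^2$ for every $X$. The retained terms have $\|\xi_\ell\|_F^2\le16(\mu_{\max}^2K+\mu^2N)/L$. Hence $\|\mathcal A(X)\|\ge\frac12\|X\|_F$ on $T$.

Second, $\mathcal A\mathcal A^*=\sum_{j\le N}D_j\Phi\Phi^*D_j^*$ with $D_j=\operatorname{diag}((c_\ell)_j)_\ell$. Each term has mean $\operatorname{diag}(\|b_\ell\|^2)$. Truncating at $\|D_j\|^2\le4\log L$ gives $\|\mathcal A\|^2\lesssim\mu_{\max}^2KN/L+\log^2L$.

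Both estimates hold with probability $1-O(L^{-1})$. They imply

$$\|Z\|_F\le2(2\tau+\|\mathcal A\|\|W\|_*)+\|W\|_*\lesssim(1+\|\mathcal A\|)\tau .\qquad∎$$

## 6 Outlook

The following questions are not settled here.

- **Fourier subspaces.** Theorem 3.1 determines the worst case over isometries with $\mu_{\max}=1$. We do not know how the minimizer behaves when $FB$ is a low-frequency Fourier matrix.
- **Coherence.** Condition (4) has fewer logarithms than the condition in [12, 15], but an additional factor $\mu^2$.
- **Larger noise in matrix completion.** Theorem 3.4 holds for all $\tau$, but the matching lower bound is proved only for small $\tau$.
- **Below the threshold.** For $m=r^an$ with $1<a<2$, we have no upper bound matching the exponent $1/a-1/2$ of Theorem 3.3.

## References

1. A. Ahmed, B. Recht, J. Romberg. Blind deconvolution using convex programming. *IEEE Trans. Inf. Theory* 60, 2014.
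2. A. Bandeira, R. van Handel. Sharp nonasymptotic bounds on the norm of random matrices with independent entries. *Ann. Probab.* 44, 2016.
3. J.-F. Cai, Z. Jin, T. Wu, R. Xia. Stable recovery and benign overparameterized landscapes for phase retrieval from coded diffraction patterns. arXiv:2609.30825.
4. E. Candès, Y. Plan. Matrix completion with noise. *Proc. IEEE* 98, 2010.
5. J. Chen, X. Li. Model-free nonconvex matrix completion. *J. Mach. Learn. Res.* 20, 2019.
6. Y. Chen. Incoherence-optimal matrix completion. *IEEE Trans. Inf. Theory* 61, 2015.
7. Y. Chen, Y. Chi, J. Fan, C. Ma, Y. Yan. Noisy matrix completion: understanding statistical guarantees for convex relaxation via nonconvex optimization. arXiv:1902.07698.
8. L. Ding, Y. Chen. Leave-one-out approach for matrix completion. *IEEE Trans. Inf. Theory* 66, 2020.
9. T. Fuchs, D. Gross, P. Jung, F. Krahmer, R. Kueng, D. Stöger. Proof methods for robust low-rank matrix recovery. arXiv:2106.04382.
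10. D. Gross. Recovering low-rank matrices from few coefficients in any basis. *IEEE Trans. Inf. Theory* 57, 2011.
11. E. Hariri. Optimal matrix completion. arXiv:2611.40571.
12. P. Jung, F. Krahmer, D. Stöger. Blind demixing and deconvolution at near-optimal rate. arXiv:1704.04178.
13. J. Kelner, J. Li, A. Liu, A. Sidford, K. Tian. Matrix completion in almost-verification time. arXiv:2308.03661.
14. T. Klein, E. Rio. Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33, 2005.
15. J. Kostin, F. Krahmer, D. Stöger. How robust is randomized blind deconvolution via nuclear norm minimization against adversarial noise? arXiv:2303.10030.
16. F. Krahmer, D. Stöger. On the convex geometry of blind deconvolution and matrix completion. arXiv:1902.11156.
17. M. Ledoux, M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
18. M. Talagrand. Embedding subspaces of $L_1$ into $\ell_1^N$. *Proc. Amer. Math. Soc.* 108, 1990.
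19. J. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8, 2015.
20. R. Vershynin. *High-Dimensional Probability*. Cambridge University Press, 2018.
21. G. Watson. Characterization of the subdifferential of some matrix norms. *Linear Algebra Appl.* 170, 1992.
22. H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu, B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894.

## A Proof of Lemma 4.1

Symmetrization and contraction [17, Lemma 6.3 and Theorem 4.12] each cost a factor two. They give

$$\Big\|\sup_{|Z|\le1}\Big|\sum_\ell|\langle\xi_\ell,Z\rangle|-|Z|\Big|\Big\|_{L_q}\le4\,\Big\|\,\Big|\sum_\ell\varepsilon_\ell\xi_\ell\Big|^\circ\Big\|_{L_q}\le\frac16 .$$

By Markov's inequality, with probability at least $1-3^{-q}$ we have $\sum_\ell|\langle\xi_\ell,Z\rangle|\ge\frac12|Z|$ for all $Z$. The left side is the support function of the convex set $\{\sum_\ell z_\ell\xi_\ell:\|z\|_\infty\le1\}$. This set therefore contains the dual ball of radius $1/2$. ∎

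## B Proof of Lemma 4.3

**Bounded corrections.** Apply Lemma 4.1 to $\xi_{ij}=p^{-1}A_{ij}\mathcal P_{T'}(e_ie_j^*)$. The norm $|Z|$ is the entrywise $\ell_1$-norm, so $|\cdot|^\circ\le\|\cdot\|_\infty$ on $T'$. Each entry of $\sum\varepsilon_{ij}\xi_{ij}$ has variance at most $2\lambda/d$ and summands bounded by $2\lambda/d$. By Bernstein's inequality, the largest entry has $L_{\log n}$-norm $\lesssim\sqrt{\lambda\log n/d}$, so the lemma applies.

In particular the $\xi_{ij}$ span $T'$, which is the injectivity claim. Moreover, every $G'\in T'$ equals $\mathcal P_{T'}Y_c$ for some $Y_c$ supported on $\Omega$ with $\|Y_c\|_\infty\le2\|G'\|_\infty/p$. As rows and columns have at most $2d$ samples, $\|Y_c\|\le4n\|G'\|_\infty$.

**Golfing.** Let $k=\lceil\log_2(32\lambda)\rceil$. Write $A=\max_{l\le k}A^{(l)}$ with independent Bernoulli masks of parameter $q\ge p/k$. Then $\delta=\sqrt{\lambda\log n/(qn)}$ is small.

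Let $[M]$ denote the maximum of $\sqrt{n/\lambda}\,\|M\|_\infty$ and all row and column norms of $M$. For fixed $M$ and $\Delta=q^{-1}A^{(l)}\circ M-M$, we claim that with probability $1-O(n^{-3})$,

$$\|\Delta\|\lesssim\delta\sqrt{n/\lambda}\,[M],\qquad[\mathcal P_{T'}\Delta]\lesssim\delta\,[M].$$

The first is Bernstein's inequality with $\sigma^2\le[M]^2/q$ and $R\le\|M\|_\infty/q$.

For the second, let $\Pi_1,\Pi_2$ be the projections onto the two subspaces. Row $i$ of $\mathcal P_{T'}\Delta$ has norm at most $\|e_i^*\Pi_1\Delta\|+\|e_i^*\Delta\Pi_2\|$. Each of these two vectors is a sum with $\sigma^2\lesssim\frac\lambda{qn}[M]^2$ and $R\lesssim\frac\lambda{qn}[M]$. The same bounds hold for columns, and for the entries of $\sqrt{n/\lambda}\,\mathcal P_{T'}\Delta$. Bernstein's inequality and a union bound prove the claim.

Put $G_0=G$ and $G_l=G_{l-1}-\mathcal P_{T'}(q^{-1}A^{(l)}\circ G_{l-1})$. Since $G_{l-1}$ is independent of $A^{(l)}$, the claim gives $[G_l]\le2^{-l}\sqrt{\lambda/n}$. Let $Y_c$ be the bounded correction for $G_k$, and set

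$$Y=\sum_{l=1}^kq^{-1}A^{(l)}\circ G_{l-1}+Y_c .$$

Then $\mathcal P_{T'}Y=G$, and

$$\|Y-G\|=\|\mathcal P_{T'^\perp}Y\|\le C\delta+4\lambda2^{-k}\le1/4 .$$

Finally, $Y$ has at most $2nd$ nonzero entries, each of modulus $\lesssim k\lambda/d$. Hence $\|Y\|_F\lesssim\lambda^2/\sqrt p$. ∎
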